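# Sharper Trade-Offs for Fully Dynamic Matching via a Martingale Inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of maintaining a large matching in a general graph under edge insertions and deletions. Behnezhad and Khanna showed that, for each fixed $k$, update time $\widetilde O(\min\{\Delta^{1/(k+1)},m^{1/(2k+2)}\})$ suffices for an approximation ratio of $\frac12+2^{-2^{O(k)}}$. Within the same worst-case update time we obtain (almost) the following ratios:

- $\frac12+\Omega(k^{-2/3})$ for every $k\ge1$;
- $8/13$ for $k=2$ and $7/12$ for $k=3$.

A second algorithm achieves these ratios against an adaptive adversary, in amortized time with overhead polynomial in $k$. In particular, it maintains a $\big(\frac12+\Omega((\log\log n/\log n)^{2/3})\big)$-approximate matching in polylogarithmic amortized time.

Both algorithms rest on one inequality about families of martingales. We show that the exponent $2/3$ in this inequality is optimal.

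## 1 Introduction

A fully dynamic matching algorithm receives a sequence of edge insertions and deletions in a graph $G$. It is *$\alpha$-approximate* if after every update it holds a matching of size at least $\alpha\mu(G)$, where $\mu(G)$ is the maximum matching size. We write $n$ for the number of vertices, and $m$ and $\Delta$ for fixed upper bounds on the number of edges and on the degrees.

Ratio $1/2$ is achievable in logarithmic time [BGS11], ratio almost $2/3$ in time about $\min\{\Delta^{1/2},m^{1/4}\}$ [BS16], and ratio almost $1$ in time about $\min\{\Delta,m^{1/2}\}$ [GP13]. Any polynomial update time suffices to beat $1/2$ by a constant [BLM20]; see also [BHN16, Waj20]. Behnezhad and Khanna [BK22] unified these results with a hierarchy of $k$ levels. To our knowledge, all published bounds on the gain over $1/2$ in time $n^{1/k}$ decay at least exponentially in $k$.

Later progress has mostly concerned two other questions. One is to estimate $\mu(G)$ without maintaining a matching [Beh23, BKSW23, ABR24]. The other is ratio $1-\epsilon$, for which the known update times are $n/2^{\Omega(\sqrt{\log n})}$ [Liu24] and bounds in terms of ordered Ruzsa–Szemerédi graphs [BG24, AKK25]. The latter are not known to be $n^{1-\Omega(1)}$.

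We show that the gain can be made to decay more slowly than $1/k$.

> **Theorem 1.1.** There is a function $\alpha$ with
> $$\alpha(0)=1,\quad \alpha(1)\ge\tfrac23,\quad \alpha(2)\ge\tfrac8{13},\quad \alpha(3)\ge\tfrac7{12},\quad \alpha(k)\ge\tfrac12+\Omega(k^{-2/3})$$
> such that the following holds for all $k\ge0$ and $\epsilon>0$. Let $T=\min\{\Delta^{1/(k+1)},m^{1/(2k+2)}\}$. With high probability, an $(\alpha(k)-\epsilon)$-approximate matching of a fully dynamic general graph can be maintained
>
> **(a)** in worst-case update time $T\cdot O_{k,\epsilon}(\mathrm{polylog}\,n)$ against an oblivious adversary;
>
> **(b)** in amortized update time $T\cdot\mathrm{poly}(k,1/\epsilon,\log n)$ against an adaptive adversary.

| Update time | [BK22] | This paper |
|---|---|---|
| $\widetilde O(\min\{\Delta^{1/3},m^{1/6}\})$ | $.609$ ($.612$ bipartite) | $.615$ |
| $\widetilde O(\min\{\Delta^{1/4},m^{1/8}\})$ | $.532$ ($.563$ bipartite) | $.583$ |
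| $\widetilde O_\delta(\min\{\Delta^{\delta},m^{\delta/2}\})$ | $\frac12+2^{-2^{O(1/\delta)}}$ | $\frac12+\Omega(\delta^{2/3})$ |
| $\mathrm{polylog}\,n$ | almost $\frac12$ | $\frac12+\Omega\big((\frac{\log\log n}{\log n})^{2/3}\big)$, amortized |

For fixed $k$ and $\epsilon$, part (a) has the same model and time bound as [BK22], up to logarithmic factors. Its dependence on $k$ and $\epsilon$ is far from polynomial. We obtain polynomial dependence only with amortization.

### 1.1 Overview of Techniques

As in [BK22], there are $k$ levels that are rebuilt at geometrically decreasing intervals. Each level passes a few edges down and keeps a fractional vertex cover of the rest. At the bottom we compute a matching and a dual solution. Combined with the covers, this dual bounds $\mu(G)$ from above.

**Learning the covers.** If this upper bound is too weak, the lowest level takes a gradient step on its cover. After many such failures it reports to the level above, which takes a step of its own, and so on. Should the top level fail, the tree of failures forms an object that we call a *$k$-stage system*. An inequality rules this object out. For the worst-case bound, each level trains in advance against failures generated by a linear program. The idea of paying for a miss and then remembering it comes from [BG24, AKK25].

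**The inequality.** Our systems are a probabilistic relaxation of the *blueprints* that Assadi, Jiang and Xiang [AJX26a, AJX26b] introduced for streaming lower bounds. Each vertex carries a martingale in $[0,1]$. In a system within $\epsilon$ of the extreme, this martingale must move in steps of size $O(\epsilon)$ when it sets new minima within $\sqrt\epsilon$ of $1/2$. It must also pass through that window in $O(k\sqrt\epsilon)$ steps on average. These two facts give only $\epsilon=\Omega(1/k)$.

The new ingredient is that the martingales at the two ends of an edge stay nearly mirror images of each other. Hence the $(i+1)$-st crossing of an interval by one endpoint resembles the $i$-th crossing by the other. We use this at every scale to show that small steps dominate even away from the minimum. The passage then takes $\Omega(1/\epsilon)$ steps, which gives $\epsilon=\Omega(k^{-2/3})$.

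### 1.2 Organization

Section 2 collects notation and one tool. Section 3 proves the inequality, and Section 4 turns it into the two algorithms. Appendix A shows that its exponent is optimal.

## 2 Preliminaries

**Notation.** A vector $y$ *covers* an edge $uv$ if $y_u+y_v\ge1$. For edge weights $x$, we write $x(u)$ for the weight at $u$ and $|x|$ for the total weight. We put $a^+=\max(a,0)$ and $r(a)=a/(1-a)$.

**The model.** The graph starts empty and undergoes polynomially many updates. We allow a one-time cost of $m+n$ times the update bound. An oblivious adversary fixes the updates in advance, while an adaptive one may react to the algorithm's past behavior. The output is a pointer to an explicitly stored matching.

**Tools.** We use the following static algorithm.

**Proposition 2.1** ([DP14]; see [ABD22, Lemma 43]). *Given a graph $H$ on $N$ vertices, in time $\widetilde O((|H|+N)/\epsilon)$ one can find a matching $M$ and numbers $\chi_u\in[0,1]$ and $z_B\ge0$ with the following properties. The support of $z$ is a laminar family of odd sets of size $O(1/\epsilon)$. Every edge $uv$ satisfies $\chi_u+\chi_v+\sum_{B\ni u,v}z_B\ge1$. Finally, $\sum_u\chi_u+\sum_B\lfloor|B|/2\rfloor z_B\le(1+\epsilon)|M|$.*

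We always write $p=1-\chi$. An edge of $H$ inside a set $B$ with $z_B>0$ is *exceptional*. There are $O(N/\epsilon)$ exceptional edges, and all other edges of $H$ satisfy $p_u+p_v\le1$.

**Observation 2.2.** *Let $H\subseteq G$, let $y\ge0$ cover $G\setminus H$, and let $b\in[0,1]$. If $\langle p,y\rangle\le b\sum_u(1-p_u)+O(\epsilon N)$, then $\mu(G)\le(1+b)|M|+O(\epsilon N)$.*

*Proof.* The values $\chi_u+p_uy_u$ are at least $\chi_u$ and at least $\min(1,y_u)$. Together with $z$, they therefore form a feasible dual solution for $G$. ∎

## 3 Staged Systems

### 3.1 Basic Definitions

**Definition 3.1.** A *$k$-stage system* consists of a finite set $V$, a finite probability space with a filtration $\mathcal F_1\subseteq\dots\subseteq\mathcal F_k$, and:

1. random numbers $p_u\in[0,1]$ and $I^t_u\ge0$, for $u\in V$ and $t\in[k]$, with $\sum_tI_u^t\le p_u$;
2. $\mathcal F_t$-measurable symmetric nonnegative matrices $x^t$ with $x^t(u):=\sum_vx^t_{uv}\le\mathbb E[I_u^t\mid\mathcal F_t]$.

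Its parameters are
$$X=\tfrac12\,\mathbb E\sum_{t,u,v}x^t_{uv},\qquad Y=\tfrac12\,\mathbb E\sum_{t,u,v}x^t_{uv}(p_u+p_v-1)^+,\qquad Z=\mathbb E\sum_u(1-p_u).$$
A pair $(b,\Lambda)$ with $0\le b\le1\le\Lambda$ is *$k$-valid* if every $k$-stage system satisfies $X\le bZ+\Lambda Y$.

A $k$-valid pair is also valid for fewer stages, and $(0,1)$ is $0$-valid. Section 4 converts a $k$-valid pair into the ratio $1/(1+b)$.

Let $W_u(t)=\mathbb E[p_u\mid\mathcal F_t]$. A *profile* is a nonincreasing function $w:[0,1]\to[0,1]$ with $w(a)+w(1-a)=1$ and $w(1)=0$. If $w$ is $\Lambda$-Lipschitz, then $w(a)+w(a')\ge1-\Lambda(a+a'-1)^+$. By Jensen's inequality, any $\Lambda$-Lipschitz profiles $w_1,\dots,w_k$ therefore satisfy
$$X-\Lambda Y\le\sum_u\mathbb E\sum_tI_u^t\,w_t(W_u(t))\le\sum_u\mathbb E\big[p_u\max_tw_t(W_u(t))\big].\tag{1}$$

### 3.2 Bounds for Small $k$

**Lemma 3.2.** *The pairs $(\frac12,5)$, $(\frac58,5)$ and $(\frac57,5)$ are $1$-, $2$- and $3$-valid, respectively.*

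*Proof.* Fix $u$, and let $y_0=0$ and $y_t=\max_{s\le t}w_s(W_u(s))$. Conditioning on $\mathcal F_t$ gives
$$\mathbb E[p_u(y_t-y_{t-1})]=\mathbb E[(1-p_u)\,r(W_u(t))(y_t-y_{t-1})].$$
By (1), it suffices to bound the *cost* $\sum_tr(W_u(t))(y_t-y_{t-1})$ by $b$ on every path.

At the last stage, use the profile equal to $1-r/2$ for $r\le1$ and to $1/(2r)$ for $r\ge1$. This stage costs at most $(1-y_{k-1})^2/2$, which settles $k=1$.

At earlier stages, use $\frac12+c(1-2a)$ clipped to $[0,1]$. If its value is $y>0$, then $r(a)\le\frac{2c+1-2y}{2c-1+2y}$. For $k=2$, take $c=2$ and note that
$$\frac{y(5-2y)}{3+2y}+\frac{(1-y)^2}2-\frac58=\frac{(2y-1)^2(2y-3)}{8(3+2y)}\le0.$$

For $k=3$, take $c=5/2$ and then $c=1$. If $y_1=x$, the last two stages cost at most
$$\Gamma(x)=\max_{y\in[0,1]}\Big[\frac{(y-x)(3-2y)}{1+2y}+\frac{(1-y)^2}2\Big].$$
We have $\Gamma(1)=0$, $\Gamma(0)\le.7$, $\Gamma(\frac14)\le\frac38$ and $\Gamma(\frac12)\le.19$. The last three bounds say that the cubics $10y^3-35y^2+16y-2$, $(2y-1)^2(2y-5)$ and $2y^3-7y^2+7.24y-2.38$ are nonpositive on $[0,1]$. By convexity,
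$$\Gamma(x)\le\max\{.7-1.3x,\ .56-.74x,\ .38-.38x\}.$$
The first stage costs at most $\frac{x(3-x)}{2+x}$, and AM–GM gives $\frac{x(3-x)}{2+x}-sx\le7+2s-2\sqrt{10(1+s)}$. The three resulting totals are below $.709$, $.698$ and $.711$, hence below $5/7$. ∎

### 3.3 The Bound for Large $k$

> **Theorem 3.3.** There is an absolute constant $c>0$ such that, for every $k\ge1$ and $\epsilon=ck^{-2/3}$, the pair $(1-\epsilon,\epsilon^{-1/2})$ is $k$-valid.

Put $\delta=\sqrt\epsilon$, and suppose that some system has $X>(1-\epsilon)Z+Y/\delta$. Then $Z>0$, since $Z=0$ forces $X=Y$. All implied constants in this subsection are absolute.

**Normalization.** We may assume the following four properties.

1. *$p_u\in\{0,1\}$.* At the very end, draw a uniform $\xi\in[0,1]$. Replace $u$ by two copies with values $\mathbf 1[\xi<p_u]$ and $\mathbf 1[1-\xi<p_u]$. For each copy, multiply $I_u^t$ by its value divided by $p_u$. Put weight $x^t_{uv}$ between the first copy of $u$ and the second copy of $v$. This doubles $X$, $Y$ and $Z$.
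2. *$x^t(u)=\mathbb E[I^t_u\mid\mathcal F_t]$.* Scale $I^t_u$ down.
3. *$\mathbb Ep_u\ge3/4$ for every $u$.* Add isolated vertices with $p=1$, and relabel the vertices by a uniform permutation revealed at time $1$.
4. *Time is continuous.* Realize the system on a Brownian motion over $[0,k+1]$ whose increment over $[t-1,t]$ selects the atom of $\mathcal F_t$. The last increment selects the outcome. Let $\mathcal G_t$ be the Brownian filtration. Then $W_u(t)=\mathbb E[p_u\mid\mathcal G_t]$ is a continuous martingale, with the same values as before at integer times.

Thus $W_u$, run on the clock of its quadratic variation $\langle W_u\rangle$, is a Brownian motion stopped at $0$ or $1$. We use three standard facts about Brownian motion started at $x$:

- It reaches $x+R$ before $x-h$ with probability $h/(R+h)$.
- It needs time more than $\eta^2$ to reach $x-h$ with probability $O(h/\eta)$.
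- If it is killed at $z<x$, its expected occupation density at $y>z$ is $2(\min(x,y)-z)$. The time spent inside an interval of length $h$ during one crossing of it has mean $h^2$ and second moment $O(h^4)$.

Stopping only shrinks the sets of times considered below, so upper bounds may be computed for the unstopped motion.

Write $\mathsf E\,\zeta=Z^{-1}\sum_u\mathbb E\,\zeta_u$, and drop the index $u$ when possible. Let $\tau(\lambda)$ be the first time that $W\le\lambda$, and let $\underline W(t)=\min_{s\le t}W(s)$. For $\lambda<3/4$, optional stopping gives
$$\mathsf E\,\mathbf 1[\tau(\lambda)<\infty]=\frac1{1-\lambda},\qquad\mathsf E\,\big[p\,\mathbf 1[\tau(\lambda)<\infty]\big]=r(\lambda).\tag{2}$$
Define
$$e(\lambda)=\mathsf E\Big[p\,\mathbf 1[\tau(\lambda)<\infty]-\sum_tI^t\,\mathbf 1[W(t)\le\lambda]\Big].$$
The expression in brackets is nonnegative.

An *arc* is a triple $(t,u,v)$ together with an outcome. Arcs carry the measure $x^t_{uv}\,d\mathbb P/Z$. The *level* of an arc is $W_u(t)$. The arc is *$s$-loose* if $|W_u+W_v-1|\ge s$ at some time from $t$ on.

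**Lemma 3.4.**

*(a) The average of $e(\lambda)$ over $|\lambda-\frac12|\le\delta$ is $O(\epsilon)$.*

*(b) The arcs with level within $3\delta/4$ of $\frac12$ have mass $O(\delta)$. For $s\le\delta/4$, the $s$-loose ones among them have mass $O(\epsilon\delta/s)$.*

*(c) For every $j\in[k]$, we have $\mathsf E\big[(1-W(j))\,\mathbf 1[|\underline W(j)-\frac12|\le\delta/4]\big]=O(\delta)$.*

*Proof.* Let $w(a)$ be the average of $\mathbf 1[a\le\lambda]$ over $|\lambda-\frac12|\le\delta$. This is a profile with Lipschitz constant $1/(2\delta)$. The average of $r$ over the same range is $1+O(\epsilon)$. So (1) and (2) give
$$1-\epsilon+\frac Y{2\delta Z}\le\mathsf E\sum_tI^tw(W(t))=1+O(\epsilon)-\operatorname{avg}e(\lambda).$$
This proves (a), and also $Y=O(\epsilon\delta)Z$.

The arcs of level at most $\lambda$ have mass $r(\lambda)-e(\lambda)$, so (a) implies the first part of (b). For an arc, let $S=1-W_u(t)-W_v(t)$. The integral of $w(W_u(t))+w(W_v(t))-1$ over all arcs is at most $O(\epsilon)$. Its negative part integrates to $O(Y/(\delta Z))=O(\epsilon)$. On the arcs in (b), its positive part is at least $\min(S^+,\delta/4)/(2\delta)$. Hence $\min(S^+,\delta/4)$ integrates to $O(\epsilon\delta)$ over those arcs.

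Next, $\mathbb E[|1-p_u-p_v|\mid\mathcal G_t]=S+2\,\mathbb E[p_up_v\mid\mathcal G_t]$. By Doob's inequality, the conditional probability of being $s$-loose is at most
$$\big(\min(S^+,\delta/4)+2\,\mathbb E[p_up_v\mid\mathcal G_t]\big)/s.$$
Integrating proves (b).

For (c), define $w'$ like $w$, with $\delta/2$ in place of $\delta$. Apply (1) with $w'$ up to stage $j$ and $w$ afterwards. With $y=w'(\underline W(j))$ and $W_*=\min_{t\ge j}W(t)$, we get
$$\mathsf E[p\max(y,w(W_*))]\ge1-\epsilon.$$
On the other hand, (2) gives $\mathsf E[p\max(y,w'(W_*))]=1+O(\epsilon)$.

We have $\mathbb E[p\,\mathbf 1[W_*\le\lambda]\mid\mathcal G_j]\le(1-W(j))r(\lambda)$, with equality if $\lambda\le W(j)$. So, given $\mathcal G_j$, the first of the two integrands exceeds the second in expectation by at most
$$(1-W(j))\int_y^1\Big[r\big(\tfrac12+\delta(1-2\theta)\big)-r\big(\tfrac12+\tfrac\delta2(1-2\theta)\big)\Big]d\theta=(1-W(j))\big(-2\delta y(1-y)+O(\epsilon)\big).$$
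Since $\mathsf E[1-W(j)]=1$, it follows that $\mathsf E[(1-W(j))y(1-y)]=O(\delta)$. The event in (c) is $y\in[\frac14,\frac34]$. ∎

We next show that a vertex passing through a band of levels creates an almost deterministic amount of weight there. Let
$$F(z,g)=\sum_tx^t(u)\,\mathbf 1[z-g<W(t)\le z],$$
and let $F^\circ(z,g)$ be the part of this sum with $t<\tau(z-g)$.

**Lemma 3.5.** *Let $\epsilon\le g\le\delta/4$. On average over $|z-\frac12|\le\delta/2$,*
$$\mathsf E\big|F^\circ-2g\,\mathbf 1[\tau(z)<\infty]\big|+\mathsf E[F-F^\circ]=O\big(g(\epsilon/g)^{1/3}\big).$$

*Proof.* Let $q=\lceil(g/\epsilon)^{2/3}\rceil$, $z_j=z-jg/q$ and $\tau_j=\tau(z_j)$. For $0\le j<q$, put
$$\Phi_j=\sum_t\mathbf 1[W(t)\le z_j]\;\mathbb E\big[I^t\,\mathbf 1[\tau_{j+1}=\infty]\mid\mathcal G_t\big],\qquad a_j=\frac{g/q}{1-z_{j+1}}.$$
Only times $t\in[\tau_j,\tau_{j+1})$ contribute to $\Phi_j$. So $\Phi_j$ is $\mathcal G_{\tau_{j+1}}$-measurable and $\sum_j\Phi_j\le F^\circ$.

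At any time with $W\le z_j$, the expected remainder of the sum $\Phi_j$ is at most the probability of never reaching $z_{j+1}$, which is at most $a_j$. Expanding the square gives $\mathsf E\Phi_j^2\le2a_j\mathsf E\Phi_j=O(g^2/q^2)$. The terms $\Phi_j-\mathbb E[\Phi_j\mid\mathcal G_{\tau_j}]$ are martingale differences, and they vanish unless $\tau(z)<\infty$. By Cauchy–Schwarz, their sum has $L^1$ norm $O(g/\sqrt q)$.

The difference $a_j\mathbf 1[\tau_j<\infty]-\mathbb E[\Phi_j\mid\mathcal G_{\tau_j}]$ is nonnegative. Its $\mathsf E$-value is that of the integrand of $e(z_j)$ restricted to $\{\tau_{j+1}=\infty\}$, so it is at most $e(z_j)$. Also, $\sum_ja_j\mathbf 1[\tau_j<\infty]$ is within $O(g\delta)$ of $2g\mathbf 1[\tau(z)<\infty]$ in $L^1$. On average over $z$, we obtain
$$\mathsf E\Big|\sum_j\Phi_j-2g\,\mathbf 1[\tau(z)<\infty]\Big|=O(g/\sqrt q+q\epsilon+g\delta)=O\big(g(\epsilon/g)^{1/3}\big).$$
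Finally, $\mathsf EF\le r(z)-r(z-g)+e(z-g)=\frac{2g}{1-z}+O(g\delta)+e(z-g)$. Since $\sum_j\Phi_j\le F^\circ\le F$, the lemma follows. ∎

**Excess variation.** Let $A$ be a large constant and $\eta=A^2\epsilon$. The *excess variation* of $W$ is the measure
$$\mathbf 1\big[\langle W\rangle_t-\langle W\rangle_{\lfloor t\rfloor}>\eta^2\big]\,d\langle W\rangle_t.$$
It omits the first $\eta^2$ of quadratic variation in each unit of time.

For an interval $J=[z,z+h]$, the first *crossing* ends at $\tau(z)$, the second at the next visit to $z+h$, the third at the next visit to $z$, and so on. Let $B(J,i)$ be the excess variation accumulated while $W\in J$, up to the end of the $i$-th crossing (or for all time, if that crossing never ends). Let $\beta_h(i)$ be the average of $\mathsf EB(J,i)/h^2$ over the intervals $J$ of length $h$ centered within $\delta/8$ of $\frac12$.

**Lemma 3.6.** *Let $N\ge2$ be an integer with $\epsilon N^{16}\le h\le\delta/8$. Then $\beta_h(i)=i\,\beta_h(1)+O(1)$ for all $i\le2N$.*

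*Proof.* It suffices to show that $\beta_h(i+1)-\beta_h(1)=\beta_h(i)+O(1/N)$ for $i\le2N$. For $J=[z,z+h]$, let
$$U=B(J,i+1)-B(J,1),\qquad U'=B(1-J,i).$$
Reflection preserves the distribution of $J$. So we must show that $\mathsf EU=\mathsf EU'+O(h^2/N)$ on average over $z$. All estimates below are averages over $z$. Set
$$g=hN^{-4},\qquad s=hN^{-8},\qquad R=hN^5,$$
and let a bar denote truncation at $N^3h^2$. The second moments of $U$ and $U'$ are $O(N^2h^4)$, so truncation changes their $\mathsf E$-values by $O(h^2/N)$.

*Step 1: passing to arcs.* Let $\mathcal A$ be the set of arcs $(t,u,v)$ counted in $F^\circ_u(z,g)$. Let $\mathcal A'$ be the set of arcs whose reversal is counted in $F^\circ_v(1-z+g,g)$. The error in Lemma 3.5 is $O(gN^{-4})$. Hence, up to $O(gh^2/N)$,
$$2g\,\mathsf E\bar U=\int_{\mathcal A}\bar U_u,\qquad 2g\,\mathsf E\bar U'=\int_{\mathcal A'}\bar U'_v.$$

Let $\mathcal B$ consist of the arcs in $\mathcal A\cap\mathcal A'$ with $|W_u(t)+W_v(t)-1|<s$. Membership in $\mathcal B$ is determined at time $t$. We claim that $(\mathcal A\cup\mathcal A')\setminus\mathcal B$ has mass $O(gN^{-4})$. There are three contributions.

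- Replacing $F^\circ$ by $F$ in the two definitions costs $O(gN^{-4})$, by Lemma 3.5.
- A given arc meets either level condition for an $O(g/\delta)$ fraction of the values of $z$. By Lemma 3.4(b), $s$-loose arcs therefore contribute $O(g\epsilon/s)=O(gN^{-8})$.
- Any other arc meets exactly one of the two level conditions for an $O(s/\delta)$ fraction of the values of $z$. These arcs contribute $O(s)=O(gN^{-4})$.

So both integrals may be restricted to $\mathcal B$.

*Step 2: a common starting time.* For an arc in $\mathcal B$, put $W=W_u$ and $W'=1-W_v$. At time $t$, both lie in $[z-g,z]$. Let $H(W,J)$ be the excess variation of $W$ inside $J$ from time $t$ until it has made $i$ further crossings, the first one upward. Then $U'_v=H(W',J)$.

Suppose that $W$ does not reach $z+h$ between $\tau(z)$ and $\tau(z-g)$. Then $U_u$ differs from $H(W,J)$ by at most the quadratic variation inside $J$ between these two times, which has mean $O(gh)$. The supposition fails with probability at most $g/h$. So $|\bar U_u-\bar H(W,J)|$ is bounded by a variable that depends only on $u$ and the outcome, is at most $N^3h^2$, and has $\mathsf E$-value $O(h^2/N)$. By Lemma 3.5, its integral over $\mathcal B$ is $O(gh^2/N)$.

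*Step 3: comparing the two paths.* Condition on $\mathcal G_t$. Let $\rho$ be the first later time at which $|W-W'|=s$ or one of the paths is at distance $R$ from $z$. Let $\Theta$ be the total variation of $\langle W\rangle-\langle W'\rangle=\langle W-W',W+W'\rangle$ on $[t,\rho]$. The Kunita–Watanabe inequality gives $\mathbb E\Theta=O(sR)$.

On any subset of $[t,\rho]$, the excess variations of $W$ and $W'$ differ by at most $2\Theta$. Indeed, the times counted for both paths contribute at most $\Theta$. In each unit of time, the stretch in which only one path has passed $\eta^2$ contributes at most that unit's share of $\Theta$.

Let $J^+=[z-s,z+h+s]$. Before $\rho$, we have $W'\in J^+$ whenever $W\in J$, and each crossing of $J^+$ by $W'$ forces a crossing of $J$ by $W$. So, unless $\rho$ precedes the end of the $i$-th crossing by $W$,
$$H(W,J)\le H(W',J^+)+2\Theta.$$
That exception requires either an $s$-loose arc or an event of probability $O(Nh/R)=O(N^{-4})$.

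The set of times counted in $H(W',J^+)$ contains the set counted in $H(W',J)$. Their difference has expected quadratic variation at most $i((h+2s)^2-h^2)=O(Nsh)$. The same argument applies with $W$ and $W'$ exchanged. Since $\mathcal B$ has mass $O(g)$,
$$\int_{\mathcal B}\big|\bar H(W,J)-\bar H(W',J)\big|=O\big(g(sR+Nsh+N^3h^2\cdot N^{-4})\big)=O(gh^2/N).\qquad∎$$

**Lemma 3.7.** *If $2^{16}\epsilon\le h\le\delta/16$, then $\beta_{2h}(1)\le\beta_h(1)+O\big((\epsilon/h)^{1/32}+h/\delta\big)$.*

*Proof.* Let $N=\lfloor(h/\epsilon)^{1/16}\rfloor$. Let $J$ have length $2h$, and let $J'$ be one of its halves.

The time that Brownian motion spends in $J'$ during $N$ crossings of $J$ is a sum of $N$ independent terms, whose means alternate between $h^2$ and $3h^2$. The time it spends there during $2N$ crossings of $J'$ is a sum of $2N$ independent terms of mean $h^2$. Both sums are within $O(\sqrt Nh^2)$ of $2Nh^2$ in $L^1$.

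Hence $\mathsf EB(J,N)$ is at most $O(\sqrt Nh^2)$ plus the sum of $\mathsf EB(J',2N)$ over the two halves. When we average over $J$, the centers of the halves range over the usual window shifted by $h/2$. This gives
$$4\beta_{2h}(N)\le2\beta_h(2N)+O(\sqrt N+Nh/\delta).$$
Apply Lemma 3.6 to both sides and divide by $4N$. ∎

*Proof of Theorem 3.3.* First let $h=A\epsilon$ and $J=[z,z+h]$. We have $B(J,1)=0$ if the following two conditions hold:

- some integer time lies in $[\tau(z+2h),\tau(z+h)]$;
- the quadratic variation between $\tau(z+2h)$ and $\tau(z)$ is at most $\eta^2$.

Consider the paths that reach $z+2h$. The first condition holds whenever $F^\circ(z+2h,h)>0$, so by Lemma 3.5 it fails on average measure $O(A^{-1/3})$. The second fails on measure $O(1/A)$. Cauchy–Schwarz gives $\beta_h(1)=O(A^{-1/6})$.

Now double $h$ until $\delta/(2A)<h\le\delta/A$, which is possible when $c$ is small in terms of $A$. The errors in Lemma 3.7 form two geometric series. So $\beta_h(1)=O(A^{-1/32})$, and we fix $A$ to make this at most $\frac12$. There is then an interval $J=[z,z+h]$ within $\delta/4$ of $\frac12$ with $\mathsf EB(J,1)\le h^2/2$.

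The total quadratic variation inside $J$ before $\tau(z)$ has $\mathsf E$-value $h^2/(1-z)\ge h^2$. So at least $h^2/2$ of it is not excess. A unit of time $[j,j+1]$ supplies at most $\eta^2$ of this amount, and only if $j<\tau(z)$ and $W$ visits $J$ during that unit.

At most one such $j$ precedes $\tau(z+h)$. Every other one has $\underline W(j)\in J$, and given $\mathcal G_j$ the chance of a later visit to $J$ is at most $3(1-W(j))$. Lemma 3.4(c) now gives
$$h^2/2\le O\big(\eta^2(1+k\delta)\big).$$
That is, $1\le O(A^6)(\epsilon+k\epsilon^{3/2})\le O(A^6)(c+c^{3/2})$. This is false for small $c$. ∎

## 4 Maintaining a Matching in Fully Dynamic Graphs

> **Theorem 4.1.** If $(b,\Lambda)$ is $k$-valid, then both parts of Theorem 1.1 hold with $1/(1+b)$ in place of $\alpha(k)$. The constant in (a) may depend on $\Lambda$, and the bound in (b) gains a factor $\mathrm{poly}(\Lambda)$.

Together with Lemma 3.2 and Theorem 3.3, this proves Theorem 1.1.

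We first solve an *additive problem*. The dynamic graph has $N$ vertices, and a parameter $d\ge1$ is given. We must find a matching of size $\mu/(1+b)-O(\epsilon N)$, but only at times when there are at most $Nd$ edges. Sections 4.2–4.4 do this on demand, in response to *queries*. Section 4.5 does it continuously. Section 4.6 reduces the original problem to the additive one.

### 4.1 Learning a Cover

Both algorithms use the following form of online gradient descent [Zin03]. The *learner* has an edge set $E$ and parameters $0<\sigma\le\theta\le\frac12$. It starts with $y=0$ and $S=\emptyset$. Round $j$ has two steps.

1. Scan $E\setminus S$ once. Whenever an edge is not covered by $y$, *release* it into $S$ and add $\sigma$ to $y$ at both endpoints. The resulting vector $y^j$ covers $E\setminus S$.
2. Receive a vector $g^j\in[0,1]^N$ that vanishes wherever $y^j\le0$, and subtract $\theta g^j$ from $y$.

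**Lemma 4.2.** *We always have $-\theta\le y_u\le2$, and after $K$ rounds $S$ has maximum degree at most $(3+\theta K)/\sigma$. Let $A$ be a block of at least $\theta^{-2}$ consecutive rounds, and let $x_A$ give weight $\sigma/(\theta|A|)$ to each edge released in $A$. Then*
$$x_A(u)\le\operatorname{avg}_{j\in A}g^j_u+3\theta,\qquad|x_A|\ge\operatorname{avg}_{j\in A}\langle g^j,y^j\rangle-5\theta N.$$

*Proof.* A coordinate decreases only when it is positive, and increases only when it is below $1+\theta$. This gives the range of $y$. Over any block, the total increase of $y_u$ is therefore at most $3$ plus its total decrease. This gives the degree bound and the bound on $x_A(u)$. In particular, $|x_A|\le2N$.

The potential $\|y\|^2/2$ lies in $[0,2N]$. A release raises it by at most $\sigma(1+\sigma)$. Step 2 lowers it by at least $\theta\langle g^j,y^j\rangle-\theta^2N/2$. Sum over $A$ and divide by $\theta|A|$. ∎

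### 4.2 The Formal Algorithm

Let $\ell$ be a large multiple of $\log(n(k+1)\Lambda/\epsilon)$, and let $\theta$ be a small multiple of $\epsilon/((k+1)^2\Lambda)$. Set
$$K=\lceil\ell/\theta^2\rceil,\qquad D=\max\{\lceil d^{1/(k+1)}\rceil,\,2K+2\}.$$
Now decrease $k$ to the least value with $D^{k+1}\ge d$, and put $L_i=ND^{k+1-i}$. Then $Nd\le L_0\le NdD$. We regard a reinserted edge as a new edge.

The algorithm keeps a chain of *nodes*, at most one for each level $1,\dots,k+1$. A node at level $k+1$ is a *leaf*. Each node receives an input set of edges when it is created. The input of the level-$1$ node, the *root*, is the whole graph.

A node at level $i\le k$ runs the learner on its input with $\sigma=N/L_i$. It also keeps a weight $q_e$ for each input edge, initially $1$. At the start of each round it draws a multiset $R$ of $\Theta(KL_i)$ input edges, independently and proportionally to $q$. The input of its child consists of the currently present edges that lie in $S\cup R$ or were inserted after the node itself was created. The node *expires*, along with its descendants, $L_i$ updates after its creation.

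**Answering a query.** Repeat the following steps.

1. Create the missing nodes of the chain, ending with a new leaf.
2. Apply Proposition 2.1 to the leaf's input, obtaining $M$ and $p$. Let $\hat y$ be the coordinatewise maximum of $0$ and the current covers of levels $1,\dots,k$. If
$$\langle p,\hat y\rangle\le b\sum_u(1-p_u)+\epsilon N,\tag{3}$$
discard the leaf and return $M$.
3. Otherwise the leaf *fails*. For each $u$ with $\hat y_u>0$, it records $I^i_u=p_u$ for the first level $i$ whose cover attains $\hat y_u$. All other $I_u^i$ are zero.
4. A failed node leaves the chain and ends the current round of its parent, as described next. A node fails when $K$ of its children have failed.

The *failure tree* of a failed node consists of that node and the failure trees of its failed children. An edge is *void* at a leaf if it has been deleted by then or is exceptional there. A leaf *violates* $uv$ if $uv$ is not void and $p_u+p_v>1$.

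When its child fails, a level-$i$ node gives the learner the average of $I^i$ over the leaves of the child's failure tree. For each input edge $e$, let $f_e$ be the fraction of those leaves that violate $e$. Using $O(K)$ freshly sampled leaves, the node computes estimates $\hat f_e$ that are all within $\theta$ of $f_e$ with high probability. It then multiplies $q_e$ by $1+\theta\hat f_e$. This is Clarkson's reweighting [Cla95], which was used for matchings in [Ass24].

### 4.3 The Approximation Ratio

Every present edge is either in the leaf's input or is an unreleased input edge of some ancestor. In the second case $\hat y$ covers it. By Observation 2.2, every returned matching is large enough. It remains to show that the root never fails.

**Lemma 4.3.** *With high probability, each input edge of a failed level-$i$ node is violated by at most a fraction $\zeta_i=5(k+1-i)\theta$ of the leaves of its failure tree.*

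*Proof.* A leaf violates none of its own input edges. Consider a round of a node at level $i\le k$, and assume the claim for level $i+1$.

The set of input edges violated by a leaf is determined by two things: the order of the numbers $p_u$ and $1-p_u$, and a set of $O(L_i)$ void edges. So there are $e^{O(\ell L_i)}$ possible sets. By Hoeffding's inequality and a union bound, $R$ estimates the $q$-fraction of every such set to within $\theta$. This holds whatever the adversary does afterwards.

Each edge of $R$ is either in the failed child's input or was deleted before that child was created. In both cases $f_e\le\zeta_{i+1}$. Averaging over the child's leaves, the $q$-average of $\hat f_e$ is at most $\zeta_{i+1}+2\theta$.

After $K$ rounds, the total weight is therefore at most $N^2\exp(\theta K(\zeta_{i+1}+2\theta))$. Each single weight is at least $\exp(\theta\sum\hat f_e-\theta^2K)$, with the sum taken over the rounds. Comparing the two bounds, the average of $\hat f_e$ is at most $\zeta_{i+1}+4\theta$. So the average of $f_e$ is at most $\zeta_i$. ∎

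**Lemma 4.4.** *With high probability, no root fails.*

*Proof.* Suppose that one does. Choose a uniform leaf of its failure tree, and let $\mathcal F_t$ be generated by the level-$t$ ancestor of that leaf. Take $p$ and $I$ from the leaf.

Let $x^t$ be the weights of Lemma 4.2 for the block of all $K$ rounds of the level-$t$ ancestor. The average of that node's vectors $g^j$ is $\mathbb E[I^t\mid\mathcal F_t]$. After removing weight at most $3\theta N$ from each $x^t$, we have a $k$-stage system. Since (3) fails at every leaf,
$$X\ge\mathbb E\langle p,\hat y\rangle-8k\theta N>bZ+\epsilon N-8k\theta N.$$

An edge that contributes to $Y$ is violated or void. By Lemma 4.3, violated edges contribute $O(k\theta N)$ per level. At level $t$ there are $O(L_t)$ void input edges, each of weight at most $\theta N/L_t$. Hence $Y=O(k^2\theta N)$. By the choice of $\theta$ we get $X>bZ+\Lambda Y$, contradicting validity. ∎

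### 4.4 Update Time

Suppose that there are $U$ updates and $Q$ queries. We suppress factors $\mathrm{poly}(k,\Lambda,1/\epsilon,\log n)$. A level-$i$ node has $O(KL_{i-1})$ input edges. So creating it and running its rounds takes time $L_{i-1}$.

Let $n_i$ be the number of level-$i$ nodes created. For $i\le k$, each of them expires, fails, or is the last child of its parent. Therefore
$$n_1\le U/L_1+1,\qquad n_i\le U/L_i+(K+1)n_{i-1}.$$
Since $D\ge2K+2$, induction gives $n_iL_{i-1}\le2UD+L_0$. There are at most $Q+Kn_k$ leaves. The total time is thus
$$(U+QN+Nd)\cdot d^{1/(k+1)}\cdot\mathrm{poly}(k,\Lambda,1/\epsilon,\log n).\tag{4}$$

### 4.5 Getting a Worst-Case Update-Time Bound

We now replace actual failures by simulated ones. In this subsection, running times, degrees and sizes hide constants that depend on $k$, $\epsilon$ and $\Lambda$. The error terms $O(\theta N)$ and $O(\epsilon N)$ hide only absolute constants. Assume that $1/\epsilon\ge2$ is an integer, and set
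$$\theta=\frac{\epsilon}{k+1},\qquad\gamma=\theta\epsilon,\qquad\sigma=\frac\gamma\Lambda,\qquad K=\lceil\theta^{-2}\rceil\,2^{\lceil\theta^{-2}\rceil}.$$

**Forecasts.** Consider the complete $K$-ary tree of depth $j$, with root $o$. A *$j$-label* assigns to each leaf a value $p\in\{0,\epsilon,\dots,1\}$ and a *stage* $t\in\{0,\dots,j\}$. For a tree node $\nu$ of depth $|\nu|$, let $[\cdot]_\nu$ denote the average over the leaves below $\nu$. For labels $a$ and $a'$, put
$$\mathrm{cap}_\nu(a)=\big[p\,\mathbf 1[t=|\nu|+1]\big]_\nu,\qquad\mathrm{vio}_\nu(a,a')=\big[(p+p'-1)^+\big]_\nu.$$

Let $\hat y\in[0,3]^N$, and let $H$ be a multigraph of bounded degree. A *$j$-forecast* for $(\hat y,H)$ consists of:

- a distribution $\pi_u$ on $j$-labels for each vertex $u$;
- a coupling $\pi_e$ of $\pi_u$ and $\pi_v$ for each edge $e=uv$ of $H$;
- for each internal node $\nu$, symmetric weights $f_\nu(a,a')\ge0$ with $\sum_{a'}f_\nu(a,a')\le\mathrm{cap}_\nu(a)\sum_u\pi_u(a)$.

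Its *value* is
$$\sum_u\mathbb E_{\pi_u}\big[\hat y_u\,p\,\mathbf 1[t=0]-b(1-p)\big]_o+\sum_{\nu,a,a'}\frac{f_\nu(a,a')}{2K^{|\nu|}}\big(1-\Lambda\,\mathrm{vio}_\nu(a,a')\big)-\gamma\sum_{e\in H}\mathbb E_{\pi_e}\mathrm{vio}_o.$$
Let $\mathrm{Val}_j(\hat y,H)$ be the maximum value.

We have $\mathrm{Val}_k(0,\emptyset)\le0$. To see this, take $\pi$ rational, replace each label $a$ by a number of vertices proportional to $\sum_u\pi_u(a)$, and spread $f$ evenly over them. A uniform leaf then defines a $k$-stage system, and the value is a positive multiple of $X-\Lambda Y-bZ$.

A forecast within $\theta N$ of the maximum can be found in time $\widetilde O(N)$. For fixed $(\pi_u)$, the best couplings and weights solve linear programs of constant size. What remains is a concave function of $(\pi_u)$ whose domain has diameter $O(\sqrt N)$. Since $H$ has bounded degree, its supergradients have norm $O(\sqrt N)$. So a constant number of projected supergradient steps suffices.

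**Lemma 4.5.** *Let $j\ge1$, and let $E$ be any edge set. In time $\widetilde O(|E|+N)$ we can find a bounded-degree set $S\subseteq E$ and a vector $y\in[0,3]^N$ of multiples of $\theta$ that covers $E\setminus S$, such that*
$$\mathrm{Val}_{j-1}(\max(\hat y,y),H+S)\le\mathrm{Val}_j(\hat y,H)+O(\theta N).$$

*Proof.* Run the learner on $E$ for $K$ rounds. In round $i$, let $S^i$ be the released set. Compute a near-optimal $(j-1)$-forecast $\Pi^i$ for $(\max(\hat y,y^i),H+S^i)$, and give the learner
$$g^i_u=\mathbf 1[y^i_u>\hat y_u]\;\mathbb E_{\pi^i_u}\big[p\,\mathbf 1[t=0]\big]_o.$$
We output $(y^i,S^i)$ for the round of least value, rounding $y^i$ up to nonnegative multiples of $\theta$. The rounding costs at most $\theta N$.

The vectors $(g^i/\sqrt N,\langle g^i,y^i\rangle/N)$ have squared norm at most $5$. Halve the range of rounds $\lceil\theta^{-2}\rceil$ times. The block averages form a martingale, whose increments are orthogonal. Hence some block has a first half $A$ and a second half $B$ whose averages differ by $O(\theta)$ in norm, with $|A|=|B|\ge\theta^{-2}$. (This device is from [Dru13].) It suffices to build a $j$-forecast for $(\hat y,H)$ whose value is at least the average value of $\Pi^i$ over $i\in B$, minus $O(\theta N)$.

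Divide the $K$ subtrees of the root equally among the rounds of $B$. Vertex $u$ draws a label from $\pi_u^i$ independently for each $i\in B$, and copies it to the subtrees of round $i$. It increases every nonzero stage by one. If $y^i_u>\hat y_u$, it also changes stage $0$ to stage $1$.

For each edge of $H$, and each edge released in $A$, take the product of its couplings over $i\in B$. These couplings exist because $A$ precedes $B$. Below the root, keep the weights of $\Pi^i$, split proportionally among the new labels. So far the value is the desired average with two changes:

- we have lost $\operatorname{avg}_{i\in B}\langle g^i,y^i\rangle$;
- we no longer pay the penalties of the released edges.

At the root, give each edge $e$ released in $A$ the weight $x_A(e)$, distributed over pairs of labels according to its coupling. Since $\Lambda x_A(e)\le\gamma$, the new violation terms are paid for by the dropped penalties. By Lemma 4.2 and the choice of the blocks,
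$$|x_A|\ge\operatorname{avg}_{i\in B}\langle g^i,y^i\rangle-O(\theta N).$$

It remains to enforce the capacities at the root. For the label $a$ of $u$, the quantity $\mathrm{cap}_o(a)$ is an average of $|B|$ independent variables in $[0,1]$, with mean $\operatorname{avg}_{i\in B}g^i_u$. So $\sum_u\mathbb E(x_A(u)-\mathrm{cap}_o(a))^+=O(\theta N)$. Removing this much weight makes the forecast feasible. ∎

**The hierarchy.** We may assume that $N$ is at least a large multiple of $\epsilon^{-1}\log n$, since otherwise we can recompute after each update. Let $D=\max\{2,\lceil d^{1/(k+1)}\rceil\}$. Put $L_i=ND^{k+1-i}$ for $i\le k$, and $L_{k+1}=\lceil\epsilon N\rceil$.

A level-$i$ *instance* receives a triple $(E,\hat y,H)$ with three properties:

1. $|E|=O(L_{i-1})$;
2. every edge present at its start lies in $E$ or is covered by $\hat y$;
3. $\mathrm{Val}_{k+1-i}(\hat y,H)\le O(i\theta N)$.

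A level-$1$ instance receives the whole graph, with $\hat y=0$ and $H=\emptyset$. Every instance first drops from $E$ the edges that are absent at its start.

For $i\le k$, the instance samples each edge of $E$ with probability $N/L_i$, following [BK22]. It applies Lemma 4.5 to the sample and obtains $(y,S)$. Each of its children receives $\max(\hat y,y)$ and $H+S$. The child's edge set consists of the edges of $E$ not covered by $y$, together with the edges inserted since the instance started.

Properties 2 and 3 pass to the children. For property 1, note that there are $e^{O(N)}$ candidates for $y$. A candidate that leaves at least $CL_i$ edges of $E$ uncovered leaves at least $CN/2$ sampled edges uncovered, except with probability $e^{-CN/8}$. The actual $y$ leaves at most $|S|=O(N)$ sampled edges uncovered. So a large constant $C$ gives property 1 with high probability.

A level-$i$ instance will live for $3L_i$ updates. The adversary is oblivious, so with high probability at most $6N$ edges of its sample are deleted in that time.

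A level-$(k+1)$ instance applies Proposition 2.1 to the edges of $E\cup H$ that are present at its start. Round the resulting $p$ down to multiples of $\epsilon$. This is a $0$-forecast, and only deleted or exceptional edges of $H$ are penalized in it. The total penalty is $\gamma\cdot O((k+1)N/\epsilon)=O(\epsilon N)$. Property 3 gives
$$\langle p,\hat y\rangle\le b\sum_u(1-p_u)+O(\epsilon N).$$
By Observation 2.2, the computed matching is large enough.

**Scheduling.** A level-$i$ instance started at time $t$ works on a snapshot of the graph, kept in persistent search trees. It spreads its computation over $[t,t+L_i]$, and afterwards starts a child every $L_{i+1}$ updates. It *serves* during $[t+2L_i,t+3L_i]$ and is then discarded with its descendants. Since $2L_{i+1}\le L_i$, a serving instance always has a serving child.

A level-$(k+1)$ instance has no children. It uses its second period to remove from its matching the edges deleted since its start, and from then on removes deleted edges immediately. Its snapshot is $O(\epsilon N)$ updates old, so its matching stays large enough.

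We start a level-$1$ instance every $L_1$ updates, beginning during $3L_1$ dummy updates in preprocessing. We skip it if the graph has more than $Nd+3L_1$ edges, because no output is then required during its life. Only a constant number of instances are alive at once, and each spends $\widetilde O(D)$ time per update. The worst-case update time is therefore $d^{1/(k+1)}\cdot O_{k,\epsilon,\Lambda}(\mathrm{polylog}\,n)$.

### 4.6 From Additive to Multiplicative Error

We finish the proof of Theorem 4.1 by vertex contraction [AKL16, Kis22]. We may assume that $\epsilon$ is small. For every power of two $\tilde\mu=O(n)$, choose $\Theta(\epsilon^{-1}\log n)$ random maps from the vertices to $N=\lceil\tilde\mu/\epsilon\rceil$ buckets. For each map, maintain the simple contracted graph, with a list of preimages for every edge. A matching in a contracted graph lifts to a matching of $G$.

Fix a matching with at most $\tilde\mu$ edges, and expose the buckets of its endpoints one at a time. Each endpoint collides with an earlier one with probability at most $2\epsilon$. So a map destroys more than $8\epsilon\tilde\mu$ of its edges with probability at most $e^{-\epsilon\tilde\mu}$. There are $n^{O(\tilde\mu)}$ possible matchings. With high probability, every one of them is nearly preserved by some map. This event does not depend on the updates.

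When $\mu(G)\le\tilde\mu$, each contracted graph has at most $\min\{2\tilde\mu\Delta,m,N^2\}$ edges. We may therefore take
$$d=\max\{1,\min\{2\Delta,\,m/N,\,N\}\}=O(\min\{\Delta,\sqrt m\}).$$
Run the additive algorithm with accuracy $\epsilon^2$ on every contracted graph, counting time in updates to $G$. If $\mu(G)\le\tilde\mu=O(\mu(G))$, the best lifted matching for the guess $\tilde\mu$ has size at least $\big(\frac1{1+b}-O(\epsilon)\big)\mu(G)$.

For part (a), use Section 4.5 and point to the largest matching over all guesses and maps. Each bottom instance lifts its matching at its snapshot, and afterwards tracks deletions of the lifted edges.

For part (b), suppose that we have just computed a matching $M$ with $|M|\ge\mu(G)/3$. Keep it, minus deleted edges, for $\max\{1,\lfloor\epsilon|M|\rfloor\}$ updates. Then query the contracted graphs of the least guess $\tilde\mu\ge4|M|+1$. At that time $\mu(G)\le\tilde\mu=O(\mu(G)+1)$, so the new matching has the required ratio. Each such query follows $\Omega(\epsilon\tilde\mu)$ updates, so $QN=O(U/\epsilon^2)$. Since $Nd\le m+N$, the bound (4) gives the claimed amortized time. Rescaling $\epsilon$ completes the proof. ∎

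## 5 Conclusion & Open Problems

We reduced the $k$-level trade-off for dynamic matching to an inequality for $k$-stage systems. Theorem 3.3 and Appendix A place the best gain available from this inequality between $\Omega(k^{-2/3})$ and $O((\log k/k)^{2/3})$. The second bound limits our method and is not a lower bound for dynamic algorithms. We have not optimized the constants for $k=2$ and $k=3$.

**Open Problem 1.** Can the worst-case bound be achieved with overhead polynomial in $k$, or deterministically?

**Open Problem 2.** Is a gain of $k^{-\gamma}$ with $\gamma<2/3$ possible in update time $\widetilde O(n^{1/k})$?

## References

- [ABD22] S. Assadi, A. Bernstein, A. Dudeja. Decremental matching in general graphs. arXiv:2207.00927.
- [ABR24] A. Azarmehr, S. Behnezhad, M. Roghani. Fully dynamic matching: $(2-\sqrt2)$-approximation in polylog update time. SODA 2024.
- [AJX26a] S. Assadi, M. Jiang, M. Xiang. Semi-streaming matching in a single pass I: A new framework for lower bounds via blueprints. arXiv:2607.14644.
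- [AJX26b] S. Assadi, M. Jiang, M. Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656.
- [AKK25] S. Assadi, S. Khanna, P. Kiss. Improved bounds for fully dynamic matching via ordered Ruzsa–Szemerédi graphs. SODA 2025.
- [AKL16] S. Assadi, S. Khanna, Y. Li. The stochastic matching problem with (very) few queries. EC 2016.
- [Ass24] S. Assadi. A simple $(1-\epsilon)$-approximation semi-streaming algorithm for maximum (weight) matching. SOSA 2024.
- [Beh23] S. Behnezhad. Dynamic algorithms for maximum matching size. SODA 2023.
- [BG24] S. Behnezhad, A. Ghafari. Fully dynamic matching and ordered Ruzsa–Szemerédi graphs. FOCS 2024.
- [BGS11] S. Baswana, M. Gupta, S. Sen. Fully dynamic maximal matching in $O(\log n)$ update time. FOCS 2011.
- [BHN16] S. Bhattacharya, M. Henzinger, D. Nanongkai. New deterministic approximation algorithms for fully dynamic matching. STOC 2016.
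- [BK22] S. Behnezhad, S. Khanna. New trade-offs for fully dynamic matching via hierarchical EDCS. SODA 2022.
- [BKSW23] S. Bhattacharya, P. Kiss, T. Saranurak, D. Wajc. Dynamic matching with better-than-2 approximation in polylogarithmic update time. SODA 2023.
- [BLM20] S. Behnezhad, J. Łącki, V. Mirrokni. Fully dynamic matching: Beating 2-approximation in $\Delta^\epsilon$ update time. SODA 2020.
- [BS16] A. Bernstein, C. Stein. Faster fully dynamic matchings with small approximation ratios. SODA 2016.
- [Cla95] K. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. J. ACM, 1995.
- [DP14] R. Duan, S. Pettie. Linear-time approximation for maximum weight matching. J. ACM, 2014.
- [Dru13] A. Drucker. High-confidence predictions under adversarial uncertainty. ACM Trans. Comput. Theory, 2013.
- [GP13] M. Gupta, R. Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. FOCS 2013.
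- [Kis22] P. Kiss. Deterministic dynamic matching in worst-case update time. ITCS 2022.
- [Liu24] Y. P. Liu. On approximate fully-dynamic matching and online matrix-vector multiplication. FOCS 2024.
- [Waj20] D. Wajc. Rounding dynamic matchings against an adaptive adversary. STOC 2020.
- [Zin03] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.

## A The Exponent in Theorem 3.3 Is Optimal

**Proposition A.1.** *For small $\epsilon$, there is a system with $k=O(\epsilon^{-3/2}\log(1/\epsilon))$ stages, $Y=0$ and $X\ge(1-O(\epsilon))Z>0$. Hence, for $k\ge2$, every $k$-valid pair has $b\ge1-O((\log k/k)^{2/3})$.*

The construction refines the delayed random walks of [AJX26b] by using a nonuniform grid and exponentially distributed delays.

*Proof.* **The walk.** Fix a small constant $c$. Choose rational states $0=a_{-L-1}<\dots<a_{L+1}=1$ with $a_{-j}=1-a_j$, such that the numbers $r_j=r(a_j)$ satisfy
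$$r_0=1,\quad r_{L-1}=\tfrac95,\quad r_L=3,\quad r_{j+1}-r_j=\Theta\big(c(\epsilon+(r_j-1)^2)\big)\ \text{ for }0\le j<L-1.$$
Consider the martingale that steps between adjacent states. It always moves from the states $\pm L$, and it moves with probability $\frac14$ from the other interior states. It steps down from $L$ with probability $.7$, so the chain is stochastically monotone. Thus a step can be written as $a\mapsto f(a,\xi)$, where $\xi$ is uniform in some $\mathbb Z_q$ and $f$ is nondecreasing in $a$.

Each vertex waits at state $L-1$ or $L$ until its entry time, and then follows the walk. Let $p$ be its final value. Let $I^t=p$ at the last stage at which it sets a new minimum, counting entry as one, and let $I^t=0$ otherwise.

Give a vertex in state $a$ the weight $1-a$. Then $Z$ is the total weight, and weight evolves as the walk conditioned on absorption at $0$. By optional stopping, a unit of weight that first reaches state $j$ at time $t$ offers capacity at least $r_j-r_{j-1}$ for $x^t$. We use exactly this much.

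**The flux.** For now let time range over $\mathbb Z$. Let weight $e^{-\kappa|t|}$ arrive at state $L-1$ at time $t$. Any part of it may enter at state $L$ one step earlier. Let $\varphi_j(t)$ be the weight that first reaches $j$ at time $t$. Then $\varphi_{j-1}(t)=\mathbb E\,\varphi_j(t-\sigma_j)$, where $\sigma_j$ is the conditioned passage time from $j$ to $j-1$.

By gambler's ruin, this passage spends $O_c\big(\frac{a_j-a_{j-1}}{a_i-a_{i-1}}\big)$ expected steps at each state $i\ge j$. Since $\sum_i(a_i-a_{i-1})^{-1}=O_c(\epsilon^{-3/2})$, we get $\mathbb E\sigma_j\le(a_j-a_{j-1})T$ for some $T=O_c(\epsilon^{-3/2})$. In particular, all downward hitting times have mean at most $T$. The Markov property then gives $\mathbb E\sigma_j^s\le s!\,T^{s-1}\mathbb E\sigma_j$ for all integers $s\ge1$.

Take $\kappa=c/(4T)$. Then $\mathbb Ee^{\pm\kappa\sigma_j}$ is within $2\kappa\,\mathbb E\sigma_j$ of $1$. Each $\log\varphi_j$ is $\kappa$-Lipschitz, so
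$$\varphi_j(t)=\varphi_0(t)\big(1\pm c\,|a_j-\tfrac12|\big)\qquad\text{for }-L\le j<L.$$

**The pairing.** Fix $t$, and measure capacity in units of $\varphi_0(t)$. The negative states offer about $1$ in total, and the states $1,\dots,L-1$ offer about $\frac45$. For $j\le L-2$:

- the states $-1,\dots,-j$ offer at most $(1-1/r_{j+1})(1+c(r_j-1))$;
- the states $1,\dots,j$ offer at least $(r_j-1)(1-c(r_j-1))$.

Because $(r-1)-(1-1/r)=(r-1)^2/r$ and $c$ is small, the first amount exceeds the second by at most $O(\epsilon)$. For $j=L-1$ the two amounts are about $\frac23$ and $\frac45$.

Discard the $O(\epsilon)$ of negative capacity nearest to $\frac12$. Route enough weight through state $L$ to make the positive and negative totals equal. This is possible because that state can offer up to about $\frac65$. Now pair positive with negative capacity in order of distance from $\frac12$. Every pair of values has sum at most $1$.

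Each unit of weight eventually offers $r_{-1}=1-O(\epsilon)$ of negative capacity. So the paired amount, summed over time, is at least $1-O(\epsilon)$ times the total weight. Restricting to $|t|=O(\kappa^{-1}\log(1/\epsilon))$ and rounding the masses to rationals loses a further $O(\epsilon)$ fraction. We renumber the remaining times as $1,\dots,k$.

**The system.** Take a left and a right copy of this population, and give every vertex type one copy for each word $w\in\mathbb Z_q^k$. The outcome is a uniform word $\omega$, and $\mathcal F_t$ reveals $\omega_1,\dots,\omega_{t-1}$. After stage $t$, an entered left vertex moves by $a\mapsto f(a,w_t+\omega_t)$. An entered right vertex moves by $a\mapsto1-f(1-a,w_t+\omega_t)$.

At stage $t$, group the vertices by $(w_t,\dots,w_k)$. Within each group the earlier symbols are equidistributed, so the capacities have exactly the proportions computed above. Inside each group, pair positive capacity on either side with negative capacity on the other.

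Paired vertices use the same symbols from then on. By monotonicity, their values always have sum at most $1$. Hence $Y=0$ and $X\ge(1-O(\epsilon))Z$. ∎
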